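# A short proof of the Cabling Conjecture for knots of bridge number at most five

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Cabling Conjecture of González-Acuña and Short [GS] says that the only reducible surgeries on nontrivial knots are the standard ones on cable knots. Torus knots count as cables. We give a short proof of the following theorem of Grove.

**Theorem.** *Let $K\subset S^3$ be a nontrivial knot of bridge number at most $5$. Then $r$-surgery on $K$ is reducible if and only if $K$ is an $(m,n)$-cable knot and $r=mn$.*

The "if" direction is classical and holds for all cables [Mo, Go1]. We prove the converse.

**Previous results.** Hoffman [H1] proved the theorem for bridge number at most $4$, and mentioned unpublished work on bridge number $5$ in [H2]. Zufelt [Z] showed that the great webs of Gordon and Luecke have at least four vertices.

Grove [Gr] gave the only written proof for bridge number $5$ that I know. It reworks the induction of Gordon and Luecke [GL2], quoting their lemmas on iterated derivatives and on good and bad corners. It also quotes Parry's theorem [Pa], structural lemmas from [H1], and two results of [Z]. It then introduces rotation-free graphs and conjugate types, and ends with four cases, one of which has three subcases.

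**What is new.** The present proof dispenses with that apparatus by means of four arguments.

1. A one-paragraph linking number argument replaces Parry's theorem (Lemma 5).
2. A single derivative step (Lemma 7) replaces sequences of derivatives, the classification of corners, and inherited types.
3. One minimal choice replaces the Gordon–Luecke induction (Proposition 9). In particular, the existence of webs is proved here.
4. Moving the point at infinity into a Scharlemann cycle replaces the final case analysis (Section 5).

Types, derivatives, webs and the Euler characteristic count are ideas of Gordon and Luecke [GL2, Go2]. Looking for several webs, and for trees formed by the edges leaving them, follows Hoffman and Grove. Sections 2 and 3 reprove known facts, including Zufelt's bound.

**Quoted results.** The proof of the converse uses four published results, all of which Grove also quotes. The first two are:

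- **(Q1)** [Ga, Corollary 8.3] Zero-surgery on a nontrivial knot in $S^3$ is irreducible.
- **(Q2)** [GL1] A reducible surgery on a nontrivial knot in $S^3$ has integral slope.

The other two are Gabai's thin position lemma (Q3) and Hoffman's theorem on great cycles (Q4). Both are stated in Section 2.

## 2. The intersection graphs

Let $M=S^3\setminus\operatorname{int}N(K)$. Suppose that the $r$-surgery $Y=M\cup V$ is reducible, where $V$ is the surgery solid torus. By (Q1) and (Q2), $r$ is a nonzero integer, so every sphere in $Y$ separates.

Choose an essential sphere $\widehat P\subset Y$ meeting $V$ in the least possible number $p$ of meridian discs. Then $p$ is even and positive, and $P=\widehat P\cap M$ is incompressible.

Suppose $p=2$. Then $P$ extends across $N(K)$ to a torus containing $K$ with surface slope $r$. This torus bounds a solid torus in $S^3$. The knot $K$ is not a meridian of that solid torus, since $K$ is nontrivial. It is not a longitude, since then $P$ would be boundary-parallel and $\widehat P$ inessential. So $K$ is a cable and $r$ is the cabling slope.

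**From now on assume $p\ge4$.**

**(Q3)** [Ga, §4; see Go2, §2] *Put $K$ in thin position. After an isotopy of $P$, there is a level sphere $\widehat Q$, meeting $N(K)$ in $q>0$ meridian discs, with the following properties. The surface $Q=\widehat Q\cap M$ is transverse to $P$. Each component of $\partial P$ meets each component of $\partial Q$ exactly once. No arc of $P\cap Q$ is boundary-parallel in $P$ or in $Q$.*

A position of $K$ having a level with $q$ points has width at least $2+4+\dots+q+\dots+4+2=q^2/2$. A $b$-bridge position has width $2b^2$. Hence $q\le 2b(K)$, and **it suffices to rule out $q\le10$.**

### Labels and signs

The arcs of $P\cap Q$ are the edges of two graphs, $G_P\subset\widehat P$ and $G_Q\subset\widehat Q$, whose vertices are the meridian discs. Number the vertices of $G_P$ as $1,\dots,p$ (mod $p$) along $V$. Let $H_x$ be the piece of $V$ between $x$ and $x+1$. Identify the vertices of $G_Q$ with the points of $K\cap\widehat Q$.

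The ends of edges correspond bijectively to pairs $(x,v)$, with $x$ a vertex of $G_P$ and $v$ a vertex of $G_Q$. This end has *label* $x$ in $G_Q$ and label $v$ in $G_P$. Its edge is the *$x$-edge at $v$*.

A *face* of a graph or subgraph is a component of $P$ or $Q$ cut along its edges. The boundary of a disc face alternates between *sides*, on edges, and *corners*, on vertices. By (Q3), each disc face of $G_P$ or $G_Q$ has at least two corners. Since $P$ is incompressible and $M$ is irreducible, we may assume that no disc face of $G_Q$ contains a circle of $P\cap Q$.

Orient $K$, and orient the components of $\partial P$ parallel to it. A vertex of $G_Q$ is positive if $K$ passes upward through it. A vertex of $G_P$ is positive if its boundary runs counterclockwise in the oriented sphere $\widehat P$. Both spheres separate, so signs alternate along $K$ and along $V$.

The *character* of an end $(x,v)$ is $\operatorname{sign}(x)\operatorname{sign}(v)$. Up to an overall sign, it is the intersection sign of $\partial P$ and $\partial Q$ there. This gives the usual rule.

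**Parity rule.** *The two ends of an edge have opposite characters. Thus an edge joins vertices of equal sign in one graph exactly when it joins vertices of opposite sign in the other.*

### Scharlemann cycles

Cycles are simple and may have length one or two. An *$x$-cycle* is a directed cycle in $G_Q$ whose vertices have one sign and whose edges all have label $x$ at their tails. It is *great* if all vertices on one side of it also have that sign. It is a *Scharlemann cycle* if it bounds a disc face.

**(Q4)** [H2; H1, Lemma 3.0.3] *For $\widehat P$ minimal as above and $p>2$, every great $x$-cycle in $G_Q$ is a Scharlemann cycle.*

The edges of a Scharlemann cycle $\sigma$ all carry the same two consecutive labels. In $\widehat P$ they therefore join the same two vertices. The complement in $\widehat P$ of these edges and vertices consists of open discs, the *regions* of $\sigma$.

The next lemma is standard; compare [GL3].

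**Lemma 1.** *Each region of a Scharlemann cycle contains at most $(p-2)/2$ vertices. All Scharlemann cycles have the same pair of labels.*

*Proof.* Let $\sigma$ have labels $x,x+1$, length $\ell\ge2$ and face $f$. Let $\Delta$ be a region containing $k$ vertices, and let $E$ be the disc $\widehat P\setminus\Delta$. A regular neighbourhood of $E\cup H_x$ is a solid torus, round which $\partial f$ winds $\ell$ times. So a regular neighbourhood of $E\cup H_x\cup f$ is a punctured lens space with fundamental group $\mathbb Z/\ell$.

Its boundary sphere is essential, because $Y$ is not a lens space. This sphere meets $V$ once next to each of $x$ and $x+1$, and twice next to every other vertex of $E$. Hence $p\le 2+2(p-2-k)$, that is, $k\le(p-2)/2$.

Suppose that $\sigma'$ has a different pair of labels. In $\widehat P$ the two cycles share at most one vertex. Apart from that vertex, $\sigma'$ lies in one region $\Delta$ of $\sigma$, and $\sigma$ lies in one region $\Delta'$ of $\sigma'$. All other regions of $\sigma$ then lie in $\Delta'$. So $\Delta\cup\Delta'$ contains at least $p-1$ vertices, contradicting the first assertion. ∎

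Renumber cyclically so that all Scharlemann cycles have labels $1,2$. Call $3,\dots,p$ *regular*.

## 3. Webs have at least four vertices

Fix a point $\infty\in\widehat Q$ off $G_Q$, and regard $G_Q$ as a plane graph. Sections 3 and 4 hold for every such choice.

For a set $S$ of vertices of $G_Q$, let $G[S]$ be the induced subgraph. Let $S^\circ$ be the set of vertices of $G_Q$ that lie strictly inside some cycle of $G[S]$. Equivalently, these are the vertices not in the closure of the unbounded region of $G[S]$. Planarity gives three facts.

- **(E1)** Every neighbour of a vertex of $S^\circ$ lies in $S\cup S^\circ$.
- **(E2)** If $T\subset S\cup S^\circ$, then $T^\circ\subset S^\circ$.
- **(E3)** $(S\setminus S^\circ)^\circ=S^\circ$. In particular, a nonempty $S$ is not contained in $S^\circ$.

The last two hold because $G[S\setminus S^\circ]$, $G[S]$ and $G[S\cup S^\circ]$ have the same unbounded region.

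Call $S$ *full* if $S^\circ\subset S$. Call $S$ *great* if it is nonempty and all vertices of $S\cup S^\circ$ have one sign. In that case every nonempty subset of $S\cup S^\circ$ is great, by (E2).

An *exit* of $S$ is an edge with exactly one end in $S$. The label of the exit is the label of that end. Let $d(S)$ be the number of exits. A *web* is a great set with $d(S)\le p-2$.

**Lemma 2.** *A great set has an exit with each regular label, so it has at least $p-2$ exits. A web has exactly one exit with each regular label and no others. It is full, has no loops, and contains a Scharlemann cycle.*

*Proof.* Suppose a great set $S$ has no exit labelled $x$. Start in $S$ and repeatedly follow the $x$-edge at the current vertex. By the parity rule we never arrive at the label $x$. So we close up an $x$-cycle in $G[S]$, and it is great. By (Q4) it is a Scharlemann cycle, so $x\in\{1,2\}$. This proves the assertions about exits. Taking $x=1$ gives a Scharlemann cycle in any web.

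A loop in a web would be a great $x$-cycle, hence a Scharlemann cycle of length one, contrary to (Q3).

Finally, suppose $S$ is a web and $S^\circ\setminus S$ is nonempty. This set is great, so it has an exit, which leads to $S$ by (E1). That edge is an exit of $S$ but not of $S\cup S^\circ$. Every exit of $S\cup S^\circ$ is an exit of $S$. So the great set $S\cup S^\circ$ has fewer than $p-2$ exits, which is impossible. ∎

Lemma 4 below is due to Zufelt [Z], and its parity count is a case of his divisibility argument. As I recall, the exclusion of $p/2$ parallel edges also goes back to his work and to Gordon and Luecke. No novelty is claimed for either lemma.

**Lemma 3.** *$G_Q$ has no family of consecutive parallel edges $e_1,\dots,e_{p/2}$, joining two vertices, in which $e_j$ has label $1+j$ at one vertex and $2-j$ at the other.*

*Proof.* Suppose it does. Each label occurs exactly once in the family. Let $R\subset Q$ be the rectangle between $e_1$ and $e_{p/2}$, and let $W$ be a regular neighbourhood of $V\cup R$ in $Y$.

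Then $\widehat P\cap W$ consists of discs $D_1,\dots,D_{p/2}$, where $D_j$ is a neighbourhood of $e_j$ and its two vertices in $G_P$. The piece of $W$ between $D_j$ and $D_{j+1}$ is a ball, formed from $H_{1+j}$, $H_{1-j}$ and the bigon joining them. The two remaining pieces are solid tori, formed from $H_1\cup e_1$ and $H_{1+p/2}\cup e_{p/2}$. Thus $W$ consists of two solid tori joined by a $1$-handle, and the $D_j$ are parallel cocores of this handle.

Put $X=Y\setminus\operatorname{int}W$ and $J=\partial D_1$. Let $X^+$ be $X$ with a $2$-handle attached along $J$. By the description of $W$, the manifold $X^+$ embeds in $Y$ with $\widehat P$ in its interior.

We also have $X\subset M\subset S^3$. The curve $J$ splits $\partial X$ into two punctured tori, so its surface framing is zero. Hence $X^+$ embeds in the zero-surgery $S^3_0(J)$. There its two boundary tori are capped Seifert surfaces, so each is nonseparating. A ball bounded by $\widehat P$ in $S^3_0(J)$ could contain neither torus. It would therefore lie in $X^+\subset Y$, which is impossible. So $S^3_0(J)$ is reducible, and $J$ is unknotted by (Q1).

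Now $T=(D_1\cap P)\cup(H_1\cap\partial M)$ is a genus one Seifert surface for the unknot $J$, so it compresses. We may take the compressing curve parallel to $J$: if it is nonseparating, band two copies of the disc along a dual curve. Thus $J$ is null-homotopic in the complement of the boundary curve of vertex $1$, which lies on $T$. That curve is isotopic to $K$ within $N(K)$. So $J$ is null-homotopic in $M$.

But $J\subset P$ separates two components of $\partial P$ from the other $p-2\ge2$. This contradicts the incompressibility of $P$. ∎

**Lemma 4.** *Every web has at least four vertices.*

*Proof.* Let $\Lambda$ be a web with $n\le3$ vertices, and let $\sigma$ be a Scharlemann cycle in it.

Suppose first that $\sigma$ misses a vertex $w\in\Lambda$. Then $n=3$, and $\sigma$ has two vertices $u,v$. The boundary of a region $\Delta$ of $\sigma$ passes in order through
$$(1,u),\ (1,v),\ (2,u),\ (2,v).$$
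Since $1$ and $2$ have opposite signs, its two corners run from $u$ to $v$ in opposite directions along $K$. So exactly one of them contains the label $w$. By Lemma 2, that end belongs to an edge of $G[\Lambda]$, and each regular vertex carries exactly two ends of such edges. So the edges of $G[\Lambda]$ inside $\Delta$ have an odd number of ends, which is absurd.

Hence $\sigma$ passes through all of $\Lambda$. The other edges of $G[\Lambda]$ lie outside $\sigma$, and their number is
$$\tfrac12\big(np-(p-2)\big)-n=(n-1)(p/2-1).$$
For an edge $s$ of $\sigma$, let the *stack* on $s$ consist of those other edges $e$ for which $e\cup s$ is a cycle not enclosing the face of $\sigma$. Such a cycle encloses no vertex, because $\Lambda$ is full. So $s$ and its stack are consecutive parallel edges, with labels $(2,1),(3,p),(4,p-1),\dots$.

By Lemma 3, each stack has fewer than $p/2-1$ edges. Some stack is empty, since otherwise the first edges of the stacks would form a great $x$-cycle with $x=3$. Therefore one of the edges counted above, say $e$, lies in no stack.

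This forces $n=3$, with $e$ and two edges of $\sigma$ enclosing a disc outside $\sigma$. At the common vertex of those two edges, the remaining $p-2$ edges enter this disc. So they all lie in two stacks. But two stacks have fewer than $p-2$ edges, a contradiction. ∎

## 4. Finding webs

Let $L$ be a nonempty set of vertices of $G_Q$, viewed as points of $K$. A *type* on $L$ is a choice of direction, called *uphill*, on each arc of $K\setminus L$. It is unrelated to the height function in (Q3).

A point of $L$ is a *maximum* if both adjacent directions point towards it, and a *minimum* if both point away. A type is *trivial* if its directions form an orientation of $K$. A nontrivial type has both maxima and minima.

Let $G_P(L)$ consist of all vertices of $G_P$ and all edges with at least one label in $L$. The boundary of each vertex is parallel to $K$, so each corner of $G_P(L)$ lies over one arc of $K\setminus L$ and inherits its direction. A disc face is *directed* if all its corners point the same way round it. The type is *acyclic* if $G_P(L)$ has no directed disc face.

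For a trivial type, a disc face is directed exactly when all its vertices have one sign. This property survives subdividing the face. So **if the trivial type is acyclic on $L$, it is acyclic on every nonempty subset of $L$.**

**Lemma 5.** *The set of all vertices of $G_Q$ carries a nontrivial acyclic type.*

*Proof.* Start with the link in $M\setminus Q$ consisting of one meridian of each arc of $K\setminus\widehat Q$. It meets each face of $G_P$ once near each corner. In each disc face, join all but at most one of these points in pairs, by disjoint arcs that run near the boundary and so miss $Q$. Band surgery on the link along these arcs removes the paired points. We obtain a link $\Omega\subset M\setminus Q$ meeting each disc face at most once. Orient $\Omega$ arbitrarily.

Close up an arc $k$ of $K\setminus\widehat Q$ by a path in $\widehat Q$, and let $\lambda(k)$ be the linking number of this loop with $\Omega$. It is independent of the path. It is odd, because it was $\pm1$ before the band surgeries and the bands miss $K\cup\widehat Q$. Direct each $k$ so that $\lambda(k)\ge1$.

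The boundary of a directed disc face would have linking number $\pm\sum\lambda(k)$ with $\Omega$, with one term for each corner. There are at least two corners, whereas $\Omega$ meets the face at most once. So this type is acyclic.

The corners of any one disc face lie all above or all below $\widehat Q$. So reversing all the arcs below $\widehat Q$ gives another acyclic type. At least one of the two types is nontrivial. ∎

**Lemma 6.** *Consider an acyclic type on $L$, with set of minima $A$ and set of maxima $C$.*

*(a) $d(A)+d(C)\le2(p-2)$.*

*(b) If the type is trivial, at most $p-2$ edges of $G_P(L)$ join vertices of $G_P$ of equal sign.*

*Proof.* Let $G_P(L)$ have $e$ edges and $f$ disc faces. Then $2-p=\chi(P)\le f-e$.

Call a side of an edge a *turn* if its two adjacent corners both point towards it or both point away from it. No disc face is directed, so each has at least two turns. Hence at most $2e-2f\le2(p-2)$ sides are not turns.

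If an edge has one label in $A$ and the other in $C$, neither side is a turn. If it has exactly one label in $A\cup C$, exactly one side is not a turn. This gives (a).

For a trivial type, neither side of an edge joining vertices of equal sign is a turn. This gives (b). ∎

The next lemma is our version of the Gordon–Luecke derivative.

**Lemma 7.** *Let $\tau$ be a nontrivial acyclic type on a full set $L$, with minima $A$ and maxima $C$. Put $I=(A\cup C)^\circ$. Then $L'=A\cup I$ is a full subset of $L$. It carries an acyclic type which is trivial only if all vertices of $C$ have the same sign.*

*Proof.* The first assertion follows from (E2). Throughout, "uphill" refers to $\tau$.

An arc of $K\setminus L'$ contains no minimum. So its closure has a unique *peak*, a point of $L$ towards which all uphill directions on the arc point. The peak may be an endpoint. A point of $C$ is the peak of every arc whose closure contains it.

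Define $\tau'$ by directing each arc along $K$ if its peak is a positive vertex, and against $K$ otherwise. If $\tau'$ is trivial, all peaks have one sign, and hence so do all points of $C$.

Suppose a disc face $E$ of $G_P(L')$ is directed for $\tau'$. Consider a corner at $x$ lying over an arc with peak $v$. It is directed counterclockwise round $x$ exactly when $(x,v)$ has positive character. So this character has the same value $\varepsilon$ for all corners of $E$. Consequently:

> $(*)$ If an end $(x,w)$ of character $-\varepsilon$ lies on a corner of $E$, then $w$ is not the peak of the arc under that corner.

Call a disc cut from $E$ by edges of $G_P(L)$ *climbable* if, from each of its sides, one can start walking uphill along an adjacent corner.

*The disc $E$ is climbable.* If a side has a label in $A$, walk uphill from that end. Otherwise it has a label in $I$, so by (E1) both its labels lie in $C\cup I$. By the parity rule it has an end $(x,w)$ of character $-\varepsilon$. By $(*)$, $w$ is not the peak of the arc under the adjacent corner. So $w\notin C$, and hence $w\in I$. Thus $w$ is an endpoint of that arc other than its peak, and the corner rises from $w$.

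*If an edge of $G_P(L)$ cuts a climbable disc in two, one piece is climbable.* The edge has an end of character $-\varepsilon$, in the interior of a corner of $E$. By $(*)$ one can walk uphill from this end in some direction. Keep the piece on that side.

Repeated cutting gives a climbable disc face of $G_P(L)$. Each of its corners has exactly one lower end. Each side meets at least one lower end, and there are as many sides as corners. So each side meets exactly one lower end. The face is therefore directed for $\tau$, a contradiction. ∎

**Lemma 8.** *Let $Z$ be a great set whose exits all lead to vertices of the opposite sign. Suppose the trivial type on $Z$ is acyclic. Then $Z$ is a web, and there are two vertices of the opposite sign whose $1$-edges lead to $Z$.*

*Proof.* By the parity rule, each exit joins vertices of equal sign in $G_P$. So $Z$ is a web, by Lemma 6(b). Let $\sigma$ be a Scharlemann cycle in $Z$. In $G_P$, direct the exit labelled $x$ away from $x$. Each regular vertex then has exactly one outgoing exit, and $1$ and $2$ have none.

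Suppose the exits contain a directed cycle. The vertices $1$ and $2$ are adjacent, so they lie on the same side of it. Choose such a cycle whose other side $D$ is innermost. From any vertex inside $D$, following the exits leads to $\partial D$. So $G_P(Z)\cap D$ is connected and its vertices have one sign. Any face in $D$ is then a directed disc face, a contradiction.

Hence the exits lead from every odd regular vertex to the vertex $1$. Suppose only one exit ends at $1$. Then all $(p-2)/2$ odd regular vertices lie in one region of $\sigma$.

By Lemma 2, the vertex $3$ meets $|Z|-1$ edges of $G[Z]$, and these lead to even vertices. The vertex $2$ meets $|Z|$ such edges, at least two of which belong to $\sigma$ and lead to $1$. So $3$ is adjacent to an even regular vertex. That vertex lies in the same region, contradicting Lemma 1.

So two exits end at $1$, at ends $(1,v)$ and $(1,w)$. Then $v$ and $w$ are the required vertices. ∎

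**Proposition 9.** *For every choice of $\infty$, at least one of the following holds.*

*(i) There are two disjoint webs.*

*(ii) There is a web $Z$, and two vertices of the opposite sign whose $1$-edges lead to $Z$.*

*Proof.* By Lemma 5, there is a smallest full set $L$ carrying a nontrivial acyclic type. Let $A$ and $C$ be its minima and maxima, and put $I=(A\cup C)^\circ$.

If $C\not\subset I$, then $A\cup I$ is a proper subset of $L$. By minimality, the type given by Lemma 7 is then trivial. Therefore:

> $(\dagger)$ If $C\not\subset I$, then the vertices of $C$ have one sign, and the trivial type is acyclic on every nonempty subset of $I$.

Reversing all directions gives the same statement for $A$. By (E3), one of $A$ and $C$ is not contained in $I$. By symmetry, assume $C\not\subset I$.

Suppose some cycle of $G[A\cup C\cup I]$ has vertices of one sign and encloses a vertex of the other sign. Take an innermost such cycle, and let $Z$ be the set of enclosed vertices of the other sign. Then $Z$ is great by the innermost choice, and all its exits lead to vertices of the opposite sign. Also $Z\subset I$, by (E2). So $(\dagger)$ and Lemma 8 give (ii).

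Otherwise, every nonempty subset of $A\cup C$ whose vertices have one sign is great. In particular $C$ is great. So is $A$: if $A\not\subset I$, use $(\dagger)$; if $A\subset I$, then (E3) gives
$$A\subset I=\big((A\cup C)\setminus I\big)^\circ\subset C^\circ .$$
By Lemma 2, both $d(A)$ and $d(C)$ are at least $p-2$. By Lemma 6(a), both equal $p-2$. So $A$ and $C$ are disjoint webs. ∎

## 5. Proof of the theorem

By Section 2, it remains to exclude $p\ge4$ and $q\le10$. In that case $G_Q$ has at most five vertices of each sign.

Choose any $\infty$. Proposition 9 gives a web $\Lambda$, say with positive vertices. By Lemmas 2 and 4, $\Lambda$ has at least four vertices, and their $1$-edges all lead to positive vertices. Let $\sigma$ be a Scharlemann cycle in $\Lambda$.

Now move $\infty$ into the face of $\sigma$. For this choice there is no positive web. Such a web would contain at least four of the at most five positive vertices, so it would meet $\sigma$. Having no exit labelled $1$, it would contain all of $\sigma$. But $\sigma$ now encloses every negative vertex, so the web would not be great.

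There is also no room for two disjoint negative webs. Hence Proposition 9(ii) holds with $Z$ negative. It gives two positive vertices whose $1$-edges lead to negative vertices. Neither lies in $\Lambda$, so there are at least six positive vertices. This contradiction proves the theorem. ∎
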